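\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Tests of Any Length:\\ Optimal Ratios for Scheduling with Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A machine must test each job to learn its length, and some jobs take longer to
test than others. How close can it come to the optimal total completion time?

We show that the best deterministic competitive ratio is exactly
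$1.5705\ldots$, with no additive term. This value was known only for unit
tests and only asymptotically. For arbitrary tests the best upper bound was
the golden ratio. For randomized algorithms, unequal tests raise the optimal
asymptotic ratio from $4/3$ to $1.3682\ldots$. When testing is optional, the
corresponding value is $1.6303\ldots$.
\end{abstract}

\tableofcontents

\section{Introduction}

Picture a workshop with one technician and a shelf of broken devices. Each
device must be diagnosed before it is repaired, and only the diagnosis tells
how long the repair will take. The technician wants to minimize the sum of the
times at which the devices are returned. After each diagnosis she can make a
repair whose length she knows, or examine another device in the hope of
finding a quicker one.

This is scheduling with obligatory tests, as posed by Dogeas, Erlebach, and
Liang~\cite{DEL}. Rozho\v{n}~\cite{Roz} solved the case in which all tests have
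the same length and the number of jobs tends to infinity. There the optimal
competitive ratio is $1.5705\ldots$ for deterministic algorithms and $4/3$ for
randomized ones. But a phone may take a minute to diagnose and an engine an
hour. Does this make the problem harder? The answer depends on whether the
scheduler uses randomness.

\subsection{Deterministic algorithms: unequal tests are no harder}

Job $j$ has a known test time $t_j\ge0$ and a hidden processing time
$p_j\ge0$. We compare with the best schedule that knows every $p_j$ but still
performs every test. Our main result removes both restrictions from the
deterministic theorem of~\cite{Roz}.

\begin{theorem}[Informal version of Theorem~\ref{thm:det}]
With arbitrary test times, the optimal deterministic competitive ratio is
$R=1.5705\ldots$. One explicit algorithm satisfies $\ALG\le R\cdot\OPT$ on
every instance.
\end{theorem}

The algorithm tests the jobs in order of their test times. It compares each
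revealed job with a threshold, which is a weighted sum of unit-test
thresholds. A separate rule brings postponed jobs back as the tests get
longer.

\subsection{Randomized algorithms: unequal tests are harder}

With arbitrary test times, $n$ is a poor measure of the size of an instance,
because one can add any number of negligible jobs. For $t_1\le\dots\le t_n$,
not all zero, we use instead
\begin{equation}\label{eq:nu}
 \nu=\frac{\sum_j(n-j+1)t_j}{\sum_jt_j}.
\end{equation}
This number is known to the algorithm. It equals $(n+1)/2$ for unit tests, and
it is $\Omega(n)$ when the test times agree up to a constant factor.

\begin{theorem}[Informal version of Theorem~\ref{thm:rand}]
With arbitrary test times, no randomized algorithm has a ratio below
$\rho=1.3682\ldots$, and one algorithm has ratio $\rho+O(\nu^{-1/4})$.
\end{theorem}

Unlike the deterministic result, this upper bound matches the lower bound only
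as $\nu\to\infty$. We do not know whether $\rho$ is attainable on every finite
instance. Our results place the non-asymptotic randomized ratio in $[\rho,R]$.

\subsection{Optional tests}

In the model of D\"urr et al.~\cite{DEMM} and Albers and Eckl~\cite{AE}, job
$j$ may also be run untested for a known time $u_j\ge p_j$. The randomized
analysis extends to this model.

\begin{theorem}[Informal version of Theorem~\ref{thm:opt}]
With optional tests and arbitrary $t_j$ and $u_j$, the optimal randomized ratio
as $\nu\to\infty$ is $1.6303\ldots$.
\end{theorem}

\subsection{Techniques}

\paragraph{Marking one job and processing another.}
The deterministic algorithm marks jobs as ready, but at each mark the machine
processes the shortest job available. This lets us choose the marks for
convenience of accounting, without keeping them consistent with the job
lengths.

\paragraph{Layers of test time.}
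A sorted sequence of test times is a nonnegative combination of step
functions, and each step is a unit-test instance on a suffix of the jobs. We
split each job among these layers and keep one potential per layer. A job that
waits while the tests grow leaves a remainder that no layer pays for. A
balancing rule makes these remainders nearly cancel.

\paragraph{Layers of index.}
The randomized algorithm estimates a Gittins index for each test time. Slicing
the jobs by index reduces the comparison with the optimum to a single scale.
There it becomes a convex quadratic problem, which we solve exactly.

\subsection{Related work}

Dogeas, Erlebach, and Liang~\cite{DEL} proved upper bounds of $1.861$ for
arbitrary tests and $1.585$ for unit tests, and a lower bound of $\sqrt2$.
Liang and Liang~\cite{LL} raised the lower bound to $3/2$, and
Rozho\v{n}~\cite{Roz} raised it to $R$. Buld~\cite{Buld} then showed that the
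rule $1$-SORT of~\cite{DEL} has ratio exactly $1.618\ldots$ for arbitrary
tests. He also gave a randomized $1.359$-competitive rule for unit tests. For
optional tests the best known randomized upper bound is due to Liu et
al.~\cite{LLWZ}; see~\cite{BS} for weighted jobs. The table summarizes the
comparison. All its upper bounds hold without an additive term, except the two
marked asymptotic.

\begin{center}\small
\begin{tabular}{@{}llll@{}}
\toprule
setting & previous lower & previous upper & this paper\\
\midrule
deterministic, unit tests & $1.5705$ \cite{Roz} & $1.585$ \cite{DEL} & exact $1.5705\ldots$\\
deterministic, any tests & $1.5705$ \cite{Roz} & $1.618$ \cite{Buld} & exact $1.5705\ldots$\\
randomized, any tests & $4/3$ \cite{Roz,Buld} & $1.618$ \cite{Buld} & $1.3682\ldots$, asymptotic\\
randomized, optional tests & $1.6257$ \cite{DEMM} & $2.1523$ \cite{LLWZ} & $1.6303\ldots$, asymptotic\\
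\bottomrule
\end{tabular}
\end{center}

Several ingredients are borrowed. The functions $g$ and $V$ in
Section~\ref{sec:det} are the threshold and the main part of the potential
from~\cite{Roz}, in different coordinates. The deterministic hard instance and
the idea of learning a threshold from a sample also come from~\cite{Roz}.
Buld~\cite{Buld} reduces to test times in $\{0,1\}$ in his analysis of fixed
index rules, and our layers use the same concavity of the optimum. Index rules
go back to Gittins~\cite{Git} and Weitzman~\cite{Wei}, and Levi, Magnanti, and
Shaposhnik~\cite{LMS} apply them to stochastic scheduling with tests.
Replacing a value by its maximum with the index is the amortization of
Kleinberg, Waggoner, and Weyl~\cite{KWW}.

\subsection{Roadmap}

Section~\ref{sec:model} fixes the model and proves the marking lemma.
Sections~\ref{sec:det} and~\ref{sec:rand} treat deterministic and randomized
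algorithms and can be read independently. Section~\ref{sec:opt} treats optional
tests.

\section{Model and preliminaries}\label{sec:model}

One machine executes one operation at a time, without preemption. All $n$ jobs
are present at time zero. The test of job $j$ takes time $t_j$ and reveals
$p_j$. The processing operation takes time $p_j$ and may be executed at any
later time. The cost is the sum of the completion times. Randomized algorithms
face an oblivious adversary. We write $\sigma_j=t_j+p_j$ for the \emph{size} of
job $j$, and $T=\sum_jt_j$.

The \emph{delay} of a pair of jobs is the work done on the first before the
second completes, plus the work done on the second before the first completes.
Without idle time, the cost is $\sum_j\sigma_j$ plus the sum of all delays.
Ordering the jobs by size is optimal, so
\begin{equation}\label{eq:opt}
 \OPT=\sum_j\sigma_j+\sum_{i<k}\min\{\sigma_i,\sigma_k\}
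     =\frac12\sum_j\sigma_j+\frac12\sum_{j,k}\min\{\sigma_j,\sigma_k\}.
\end{equation}
In particular $\OPT\ge\nu T\ge T$.

A \emph{release rule} tests the jobs in the order $1,\dots,n$. Between tests it
may mark tested jobs as \emph{released}, each at most once. At every release,
the machine processes the tested, unprocessed job with the smallest processing
time. This need not be the job just released. After the last test, the machine
processes the remaining jobs shortest first.

\begin{lemma}[Marking lemma]\label{lem:release}
Every release rule satisfies $\ALG\le\sum_k\sigma_k+\sum_{i<k}d_{ik}$, where
\[
 d_{ik}=\begin{cases}
 \sigma_i&\text{if $i$ is released before test $k$},\\
 \min\{\sigma_i+t_k,\ \sigma_k+t_i\}&\text{otherwise.}
 \end{cases}
\]
\end{lemma}

\begin{proof}
Among the tested jobs, let $P$ be the unprocessed ones and $W$ the unreleased
ones. After every release and every test, $|P|=|W|$. Moreover, for every $x$,
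\[
 \#\{i\in P:p_i\le x\}\le\#\{i\in W:p_i\le x\}.
\]
Indeed, a test changes both sides equally. A release lowers the right side by
at most one, and it lowers the left side by one unless that side is zero. It
follows that $\sum_{i\in P}f(p_i)\le\sum_{i\in W}f(p_i)$ for every
nonincreasing $f$.

Take $P$ and $W$ just before test $k$, and put $f(p)=t_k-(p-p_k)^+$. For $i<k$,
the delay of the pair is $\sigma_i$ if $i\notin P$. If $i\in P$, it is
$t_i+t_k+\min\{p_i,p_k\}=\sigma_i+f(p_i)$. The numbers $d_{ik}$ are given by
the same formulas with $W$ in place of $P$.
\end{proof}

\section{Deterministic algorithms: the exact ratio}\label{sec:det}

Let $z=4.5052\ldots$ be the solution of $z-3=\ln z$ with $z>1$, and put
\[
 c=\frac2{z-1},\qquad R=1+c.
\]
The numerical estimates below use only $0.57<c<0.571$.

\begin{theorem}[Deterministic obligatory testing]\label{thm:det}
Algorithm~\ref{alg:det} satisfies $\ALG\le R\cdot\OPT$ on every instance.
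Conversely, for every deterministic algorithm and every $\varepsilon>0$, some
instance with unit tests has $\ALG\ge(R-\varepsilon)\OPT$.
\end{theorem}

The upper bound rests on four claims. The first three bound the cost inside one
layer. The fourth bounds the part of the cost that the layers miss.

\subsection{The algorithm}

Define
\[
 g(y)=\begin{cases}
 2+\dfrac12\ln\dfrac{c+2}{c+2y},&0\le y\le1,\\[2mm]
 2,&1\le y\le\infty.
 \end{cases}
\]
Since $1+2/c=z$, we have $g(0)=1+1/c$. Thus $g$ is nonincreasing with values in
$[2,1+1/c]$.

Sort the jobs so that $t_1\le\dots\le t_n$, and put $t_0=0$ and
$\delta_m=t_m-t_{m-1}$. \emph{Layer $m$} consists of the jobs $m,\dots,n$. The
algorithm is a release rule, and it gives each tested job a number
$\lambda_i\in[0,1]$. A tested job that has not been released is
\emph{waiting}. The \emph{weight} of job $i$ is $w_i=c$ while it waits, and
$w_i=R\lambda_i$ once it is released.

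Stage $k$ consists of some releases followed by test $k$. During this stage,
for $m\le k$ and $i\le k$, define
\begin{equation}\label{eq:levels}
 L^m=g\!\left(\frac{R+\sum_{m\le j<k}w_j}{n-k}\right),\quad
 \Lambda_i=\sum_{m\le i}\delta_mL^m,\quad
 e_i=\sigma_i-\Lambda_i,\quad
 \Delta_i=t_k-t_i.
\end{equation}
The fraction is $\infty$ when $k=n$. We call $L^m$ the \emph{level} of layer
$m$. These quantities are recomputed after every release.

\begin{algorithm}\label{alg:det}
Set $B=0$. For $k=1,\dots,n$ do the following.
\begin{enumerate}[leftmargin=*]
\item Apply these rules until neither releases a job.
 \begin{enumerate}
 \item[(a)] If some waiting job $i$ has $e_i\le\frac43\Delta_i$, release it.
 \item[(b)] Otherwise, let $K$ be the set of waiting jobs $i$ with
 $ce_i<\Delta_i$. If $\sum_{i\in K}\Delta_i>B+t_k$, release any one $j\in K$
 and add $\Delta_j$ to $B$.
 \end{enumerate}
\item Test job $k$.
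\item If $\sigma_k<\Lambda_k$, call job $k$ \emph{short}, define $\lambda_k$ by
$\sigma_k=t_k+\lambda_k(\Lambda_k-t_k)$, and release the job. Otherwise call it
\emph{deferred}, set $\lambda_k=1$, and let it wait.
\end{enumerate}
\end{algorithm}

Only deferred jobs wait, so a release in step~1 raises a weight from $c$ to
$R$. Hence \emph{every level is nonincreasing in time}. It follows that $e_i$
and $\Delta_i$ are nondecreasing in time, and that $e_i\ge0$ for every deferred
job.

We write $\bar L_i^m,\bar\Lambda_i,\bar e_i,\bar\Delta_i$ for the values
of~\eqref{eq:levels} just before job $i$ is released. For a short job these are
the values at its test.

\subsection{Accounting inside one layer}

Using the levels at test $k$, define the \emph{share} of job $k$ in layer
$m\le k$ by $s_k^m=1+\lambda_k(L^m-1)$. Then
\begin{equation}\label{eq:share}
 1+\lambda_k\le s_k^m\le\min\{L^m,\,1+\lambda_k/c\},\qquad
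 \sum_{m\le k}\delta_ms_k^m=\min\{\sigma_k,\Lambda_k\}.
\end{equation}
For a tested job $i\ge m$, put
\[
 h_i^m=\begin{cases}
 1&\text{while $i$ waits},\\
 \lambda_i\bar L_i^m-(1-\lambda_i)c&\text{once $i$ is released}.
 \end{cases}
\]
The \emph{charge} of test $k$ in layer $m$ is
\[
 C_k^m=-cs_k^m+\sum_{m\le i<k}\bigl(h_i^m-w_is_k^m\bigr),
\]
with $h_i^m$ and $w_i$ evaluated at test $k$. To bound the charges, define for
$x,u\ge0$
\[
 V(x,u)=\begin{cases}
 \frac x2\bigl(Rx+u-(cx+2u)\,g(u/x)\bigr),&u<x,\\
 -ux-\frac c2x^2,&u\ge x.
 \end{cases}
\]

\begin{claim}[Properties of the potential]\label{clm:V}
The function $V$ is continuous and convex in $u$, and $V(x,0)=V(0,u)=0$. For
$x>0$ it is continuously differentiable, and with $y=u/x$,
\[
 V_u=x\bigl(1-g(y)\bigr),\qquad
 V_x=x\max\{R-(c+y)g(y),\ -(c+y)\}.
\]
\end{claim}

\begin{proof}
The two formulas for $V$ agree at $u=x$, and $V(x,0)=0$ because $cg(0)=R$.
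Differentiating with $g'(y)=-1/(c+2y)$ on $[0,1)$ gives the formula for $V_u$.
It is nondecreasing in $u$, which gives convexity. Differentiation also shows
that $V_x/x$ is the first entry of the maximum for $y<1$ and the second for
$y>1$.

The first entry minus the second is $R-(c+y)(g(y)-1)$. This vanishes at $y=1$.
It is nonincreasing in $y$, since $g(y)-1\ge1\ge(c+y)/(c+2y)$. So the correct
entry is always the larger one.
\end{proof}

\begin{claim}[One step]\label{clm:step}
Let $x\ge1$, $u\ge0$, and $L=g((u+R)/(x-1))$. Then
\begin{equation}\label{eq:rel}
 V(x,u+1)-V(x,u)+x(L-1)\le0.
\end{equation}
Let $(w,h,s)$ be either $(c,1,L)$, or
$(R\lambda,\ \lambda L-(1-\lambda)c,\ 1+\lambda(L-1))$ with $\lambda\in[0,1]$.
Then
\begin{equation}\label{eq:test}
 V(x-1,u+w)-V(x,u)+(x-1)h-(u+c)s\le-c/2.
\end{equation}
\end{claim}

\begin{proof}
For $v\in[0,1]$ we have $g((u+v)/x)\ge L$, so $V_u(x,u+v)\le x(1-L)$. This
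proves~\eqref{eq:rel}.

Let $D$ be the left side of~\eqref{eq:test} for the triple $(c,1,L)$. For
$v\in[0,1)$ put $x_v=x-v$, $u_v=u+cv$, and $y_v=u_v/x_v$. By
Claim~\ref{clm:V},
\[
 \frac{d}{dv}V(x_v,u_v)=-V_x+cV_u\le u_vg(y_v)-x_v.
\]
Integration gives
\[
 D\le-\frac12-\frac{cL}2+\int_0^1u_v\bigl(g(y_v)-L\bigr)\,dv.
\]
Put $y^*=\min\{1,(u+R)/(x-1)\}$, so that $L=g(y^*)$. The integrand is
nonpositive if $y_v\ge y^*$. Otherwise it is at most
\[
 x_vy_v\,\frac{y^*-y_v}{c+2y_v}\le\frac{x_vy^*-u_v}{c+2}
 \le\frac{1+R(1-v)}{c+2},
\]
where the last step uses $x_vy^*\le u+R+(1-v)$. Since $L\ge2$,
\[
 D\le-\frac12-c+\frac{3+c}{2(2+c)}=-c+\frac1{2(2+c)}<-\frac c2.
\]

For the second family of triples, the left side of~\eqref{eq:test} is convex in
$\lambda$, so we check the two endpoints. At $\lambda=1$ it equals
\[
 D+V(x-1,u+R)-V(x-1,u+c)+(x-1)(L-1).
\]
This is at most $D$. The case $x=1$ is trivial, and for $x>1$ we have
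$V_u(x-1,\cdot)\le(x-1)(1-L)$ on the unit interval $[u+c,u+R]$. At $\lambda=0$,
the bound $V_x\ge-u-cx$ shows that the left side is at most
\[
 u+c\left(x-\tfrac12\right)-c(x-1)-(u+c)=-c/2.\qedhere
\]
\end{proof}

\begin{claim}[Total charge of a layer]\label{clm:layer}
For every $m$, we have $\sum_{k\ge m}C_k^m\le-\frac c2(n-m+1)$.
\end{claim}

\begin{proof}
Let $x$ be the number of untested jobs in layer $m$. Let $u$ and $H$ be the
sums of $w_i$ and of $h_i^m$ over its tested jobs. Whenever $x\ge1$ and the
layer has started, its level is the number $L$ of Claim~\ref{clm:step}.
Consider
\[
 \Phi=V(x,u)+xH,
\]
which is zero before test $m$ and zero after test $n$.

Releasing a waiting job of this layer adds $1$ to $u$ and $L-1$ to $H$.
By~\eqref{eq:rel}, this does not increase $\Phi$. Next consider steps~2 and~3
of stage $k$. Their charge is $C_k^m=H-(u+c)s_k^m$. The charge plus the change
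in $\Phi$ is the left side of~\eqref{eq:test} with
$(w,h,s)=(w_k,h_k^m,s_k^m)$. Sum over all events.
\end{proof}

\subsection{Adding up the layers}

For $i<k$, the part of the pair's excess cost that the layers do not cover is
\[
 U_{ik}=d_{ik}-R\min\{\sigma_i,\sigma_k\}
        -\sum_{m\le i}\delta_m\bigl(h_i^m-w_is_k^m\bigr).
\]

\begin{claim}[Remainders]\label{clm:rem}
For every $k$, we have $\sum_{i<k}U_{ik}\le t_k/4$.
\end{claim}

\begin{proof}
Write $\lambda=\lambda_k$ and $U_i=U_{ik}$, and put
$S_i=\sum_{m\le i}\delta_ms_k^m$. Quantities without a bar are evaluated at
test $k$. By~\eqref{eq:share}, $S_i\le\min\{\sigma_k,\Lambda_i\}$.

\emph{Short jobs.} The function $f(x)=x-R\min\{x,\sigma_k\}$ is convex, and
$\sigma_i=(1-\lambda_i)t_i+\lambda_i\bar\Lambda_i$. We have $f(t_i)=-ct_i$
because $t_i\le t_k\le\sigma_k$. We also have
$f(\bar\Lambda_i)\le\bar\Lambda_i-RS_i$ because $\Lambda_i\le\bar\Lambda_i$.
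Therefore
\[
 f(\sigma_i)\le-(1-\lambda_i)ct_i+\lambda_i(\bar\Lambda_i-RS_i)
 =\sum_{m\le i}\delta_m\bigl(h_i^m-w_is_k^m\bigr),
\]
which says that $U_i\le0$.

\emph{Deferred jobs.} Put $a=\sigma_i-S_i$ and $b=\sigma_k-S_i$.
By~\eqref{eq:share},
\[
 a\ge e_i,\qquad b\ge(1+\lambda)\Delta_i,\qquad
 \text{and}\quad b\le(1+\lambda/c)\Delta_i\ \text{ if }\lambda<1.
\]
If $i$ is waiting, its layer sum is $t_i-cS_i$. Hence
$U_i=\min\{a+\Delta_i,b\}-R\min\{a,b\}$, and so
\begin{equation}\label{eq:wait}
 U_i\le\max\{-cb,\ \Delta_i-ca\}
 \quad\text{and}\quad
 U_i\le\max\{-cb,\ b-Ra\}.
\end{equation}
In this case $a\ge\frac43\Delta_i$, because rule~(a) no longer applies. If $i$
has been released, its layer sum is $\bar\Lambda_i-RS_i$, and so
\begin{equation}\label{eq:gone}
 U_i=\bar e_i-R\min\{a,b\}
 \le\max\{-c\bar e_i,\ \bar e_i-R(1+\lambda)\bar\Delta_i\}.
\end{equation}
A job released by rule~(a) has $\bar e_i\le\frac43\bar\Delta_i$. For it,
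\eqref{eq:gone} gives
\begin{equation}\label{eq:rulea}
 U_i\le-\left(\tfrac34R-1\right)\bar e_i\le0.
\end{equation}
A job released by rule~(b) has
$\frac43\bar\Delta_i<\bar e_i<\bar\Delta_i/c$. The values $\bar\Delta_i$ of
these jobs add up to $B$.

\emph{Case $\lambda>1/2$.} By the first bound in~\eqref{eq:wait}, a waiting job
outside $K$ has $U_i\le0$, and a job in $K$ has
$U_i\le(1-\frac43c)\Delta_i\le\Delta_i/4$. By~\eqref{eq:gone}, a job released
by rule~(b) has
\[
 U_i\le\max\left\{-\tfrac43c,\ \tfrac1c-\tfrac32R\right\}\bar\Delta_i
 \le-\bar\Delta_i/4.
\]
The total is at most $\frac14(\sum_{i\in K}\Delta_i-B)$. This is at most
$t_k/4$, because rule~(b) no longer applies.

\emph{Case $\lambda\le1/2$.} By the second bound in~\eqref{eq:wait}, every
waiting job has
\begin{equation}\label{eq:gain}
 U_i\le\max\left\{-c,\ 1+\tfrac1{2c}-\tfrac43R\right\}\Delta_i\le-\Delta_i/5.
\end{equation}
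By~\eqref{eq:gone}, a job released by rule~(b) has
$U_i\le(1/c-R)\bar\Delta_i\le\bar\Delta_i/5$. These jobs contribute at most
$B/5$, and all other terms are nonpositive. So we are done if rule~(b) has
never released a job.

Otherwise consider its most recent release, of job $j$ in stage $k'\le k$. Let
$K'$ be the set $K\setminus\{j\}$ at that moment, and let $\Delta_i'$ be the
values of $\Delta_i$ then. The condition of the rule gives
$(B-\Delta_j')+t_{k'}<\Delta_j'+\sum_{i\in K'}\Delta_i'$. Since
$\Delta_j'\le t_{k'}\le t_k$,
\[
 B\le t_k+\sum_{i\in K'}\Delta_i'.
\]
Each $i\in K'$ is either still waiting or was later released by rule~(a). In
the first case $U_i\le-\Delta_i'/5$ by~\eqref{eq:gain}. In the second case
$\bar e_i\ge\frac43\Delta_i'$, since rule~(a) did not apply when $j$ was
released and $e_i$ never decreases. Then~\eqref{eq:rulea} gives
$U_i\le-(R-\frac43)\Delta_i'\le-\Delta_i'/5$. The total is thus at most
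$t_k/5$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:det}]
By Lemma~\ref{lem:release}, \eqref{eq:opt}, and~\eqref{eq:share},
\begin{align*}
 \ALG-R\cdot\OPT
 &\le\sum_k\Bigl(-c\sigma_k+\sum_{i<k}\bigl(d_{ik}-R\min\{\sigma_i,\sigma_k\}\bigr)\Bigr)\\
 &\le\sum_m\delta_m\sum_{k\ge m}C_k^m+\sum_{i<k}U_{ik}.
\end{align*}
Since $\sum_m\delta_m(n-m+1)=T$, Claims~\ref{clm:layer} and~\ref{clm:rem} bound
the last line by $(\frac14-\frac c2)T\le0$.
\end{proof}

\subsection{The lower bound}

The lower bound is due to Rozho\v{n}~\cite[Theorem~1.1]{Roz}. For completeness
we give a short analysis of a discrete version of his harmonic instance.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:det}]
Use unit tests and fix an integer $1\le\xi<n$. When the algorithm tests a job
and $x$ jobs remain untested after it, reveal the processing time
\[
 \pi_x=0\quad(x<\xi),\qquad
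 \pi_x=1+\sum_{i=\xi+1}^x\frac1i\quad(x\ge\xi).
\]
The algorithm is deterministic, so these answers define a fixed instance. Let
$W_x$ be the total size of the last $x$ jobs tested. Then $W_x=x$ for
$x\le\xi$, and by induction $W_x=x\pi_x$ for $x\ge\xi$.

Take the job followed by $x\ge\xi$ others, and suppose it is processed when $y$
jobs are untested. Its delays with the $x$ later jobs add up to at least
$x+(W_x-W_y)+y\pi_x$. This is at least $x+W_x$, since $W_y\le y\pi_x$. The
optimum pays $W_x$ for the same pairs. Hence
\[
 \ALG\ge\OPT+\sum_{x=\xi}^{n-1}x,\qquad\OPT=\sum_{x=1}^nW_x.
\]
Let $n\to\infty$ with $\xi/n\to z^{-1/2}$. After division by $n^2$, the two
sums tend to $(1-1/z)/2$ and $(1+1/z+\ln z)/4$. Their quotient is
$2(z-1)/(z+1+z\ln z)=2/(z-1)=c$.
\end{proof}

\section{Randomized algorithms: the exact asymptotic ratio}\label{sec:rand}

Let $\omega=0.4673\ldots$ be the positive solution of
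$\omega+(1+\omega^2)\arctan\omega=1$, and put
\[
 \alpha=\frac{1-\omega}2\in\left(\tfrac14,\tfrac12\right),\qquad
 \rho=\Bigl(\frac12+\alpha-\frac{\alpha^2}2\Bigr)^{-1}=1.3682\ldots.
\]
We assume $T>0$, since otherwise all lengths can be learned for free.

\begin{theorem}[Randomized obligatory testing]\label{thm:rand}
There is an absolute constant $C$ such that Algorithm~\ref{alg:rand} satisfies
\[
 \EE\ALG\le\bigl(\rho+C\nu^{-1/4}\bigr)\OPT
\]
on every instance. Conversely, for every randomized algorithm and every $n$,
some $n$-job instance with $t_j\in[\frac14,\frac34]$, and hence with
$\nu\ge n/6$, has
\[
 \EE\ALG\ge\rho\,\frac{n+1}{n-1+2\rho}\,\OPT.
\]
\end{theorem}

One distribution proves both halves. It is the hard input, and it also supplies
the inequality with which we bound the optimum from below.

\subsection{The extremal distribution}

Put $\psi(q)=q^2+(1-q)^2$. Let $Q$ have density $f(q)=\psi(\alpha)/\psi(q)^2$
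on $[\alpha,1-\alpha]$. Then $2Q-1$ has density $(1+\omega^2)/(1+v^2)^2$ on
$[-\omega,\omega]$. The equation for $\omega$ says that this integrates to one.
It also gives $\EE[1+(2Q-1)^2]=2(1-\omega)$. Hence $\EE Q=\frac12$ and
$\EE[Q(1-Q)]=\omega/2$.

Given $Q$, let $P=0$ with probability $Q$ and $P=1$ otherwise. Put
\[
 Y=Q+P,\qquad\zeta(y)=\EE\min\{y,Y\},\qquad
 G(q)=q\zeta(q)+(1-q)\zeta(1+q).
\]

\begin{claim}[Equalization]\label{clm:G}
We have $G\ge1/\rho$ on $[0,1]$, with equality on the support of $Q$.
\end{claim}

\begin{proof}
First, $\zeta(1)=1-\EE[Q(1-Q)]=\frac12+\alpha$. For $q\le\alpha$ we have
$\zeta(q)=q$ and $\zeta(1+q)=\frac12+\alpha+\frac q2$. Therefore
$G(q)=1/\rho+(\alpha-q)^2/2$ on $[0,\alpha]$.

The function $G$ is continuously differentiable. Put
$W(q)=\zeta'(q)-\zeta'(1+q)$. From $\zeta''(q)=-qf(q)$ and
$\zeta''(1+q)=-(1-q)f(q)$ we get
\[
 G''=2W-\psi f,\qquad W'=-\psi'f/2.
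\]
Since $W(\alpha)=\frac12$, it follows that $W=\psi(\alpha)/(2\psi)$ on
$[\alpha,1-\alpha]$, and $W=\frac12$ afterwards. So $G''=0$ on the support and
$G''=1$ to its right. Together with $G'(\alpha)=0$, this proves the claim.
\end{proof}

\begin{lemma}[Single-scale inequalities]\label{lem:cert}
Put $\theta(q)=\rho\,(\zeta(1+q)-\zeta(q))\in[0,\rho]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For an independent copy $Y'$ of $Y$, we have $\EE\min\{Y,Y'\}=1/\rho$.
\item For $q,w\in[0,1]$, we have $\rho\,\zeta(q+w)\ge1+\theta(q)(q+w-1)$.
\item For $y_1,\dots,y_N\ge0$, we have
$\rho\sum_{j,k}\min\{y_j,y_k\}\ge N^2+2N\sum_j(\rho\,\zeta(y_j)-1)$.
\item $\theta(1/16)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), $\EE\min\{Y,Y'\}=\EE\zeta(Y)=\EE G(Q)$. For (ii), concavity of $\zeta$
gives
\[
 \zeta(q+w)\ge(1-w)\zeta(q)+w\zeta(1+q)
 =G(q)+(q+w-1)\,\theta(q)/\rho.
\]
For (iii), expand $\int_0^\infty(\#\{j:y_j>x\}-N\,\Prob(Y>x))^2\,dx\ge0$ and
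use~(i). Finally, $\theta(1/16)=\rho(\frac12+\alpha-\frac1{32})\ge1$ because
$\alpha\ge\frac14$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rand}]
Draw the pairs $(t_j,p_j)$ independently from the law of $(Q,P)$. We may assume
that the algorithm never idles and that it completes a job with $p_j=0$ at the
end of its test.

Given the past and all test times, every operation of length $\ell$ then
completes a job with probability exactly $\ell$. If $x$ jobs are unfinished,
the operation adds $\ell x$ to the cost, and it decreases $x(x+1)/2$ by
$\ell x$ in expectation. So the expected cost is $n(n+1)/2$ for every such
algorithm.

By~\eqref{eq:opt}, $\EE Y=1$, and Lemma~\ref{lem:cert}(i), the expected optimum
is $n+n(n-1)/(2\rho)$. Some instance attains at least the quotient of the two
expectations.
\end{proof}

\subsection{Index schedules}

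Partition the jobs into \emph{groups}. The jobs of a group $\Gamma$ share a
test time $t_\Gamma$ and an \emph{index} $\tau_\Gamma\ge t_\Gamma$, where
$\tau_\Gamma=0$ if $t_\Gamma=0$. Write $\tau_j$ for the index of job $j$. The
\emph{key} of its test is $\tau_j$, and the key of its processing operation is
$p_j$.

The \emph{index schedule} always executes an available operation of smallest
key. Ties go to processing operations first and then to the groups in a fixed
order. Inside a group, the tests come in uniformly random order. Put
\[
 A_j=\max\{\tau_j,p_j\},\qquad
 \eta_j=t_j-(\tau_j-p_j)^+=\sigma_j-A_j,\qquad
 \bar N(\tau)=\frac1\tau\sum_k\min\{A_k,\tau\}.
\]
Write $\eta(\Gamma)=\sum_{j\in\Gamma}\eta_j$. Sums over groups below omit those
with $t_\Gamma=0$, for which every $\eta_j$ vanishes.

\begin{claim}[Cost of an index schedule]\label{clm:cost}
There are numbers $0\le M_\Gamma\le\bar N(\tau_\Gamma)$ such that
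\[
 \EE\ALG\le\frac12\sum_j\sigma_j+\frac12\sum_{j,k}\min\{A_j,A_k\}
          +\sum_\Gamma M_\Gamma\,\eta(\Gamma).
\]
\end{claim}

\begin{proof}
A job with $p_j\le\tau_j$ is processed right after its test. Any other job is
processed after the tests of key less than $p_j$ and before all other tests. So
the jobs complete in nondecreasing order of $A_j$.

Let $I_{jk}$ indicate that $j$ is tested before $k$ completes. If $j$ completes
before $k$, their delay is $\sigma_j+t_kI_{kj}$. If in addition $I_{kj}=1$,
then $p_k>\tau_k$ and so $\eta_k=t_k$. Thus the delay of every pair is
\[
 \min\{A_j,A_k\}+\eta_jI_{jk}+\eta_kI_{kj}.
\]
For $j\in\Gamma$ and $k\ne j$, the expectation $\EE I_{jk}$ depends only on
$\Gamma$ and $k$. Call it $\chi_{\Gamma k}$. For $k\in\Gamma$ it is $\frac12$
if $p_k\le\tau_\Gamma$ and $1$ otherwise, and we use this formula for $k=j$ as
well. Put $M_\Gamma=\sum_k\chi_{\Gamma k}$. Only jobs with $A_k\ge\tau_\Gamma$
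contribute, so $M_\Gamma\le\bar N(\tau_\Gamma)$.

Summing the delays gives the last two terms of the claim, plus
$\sigma_j-A_j/2-\eta_j\chi_{\Gamma j}$ for each job. This correction equals
$\sigma_j/2$ if $p_j\le\tau_j$ and $p_j/2$ otherwise.
\end{proof}

\begin{claim}[Slicing the optimum]\label{clm:slice}
With $\theta_\Gamma=\theta(t_\Gamma/\tau_\Gamma)$,
\[
 \rho\sum_{j,k}\min\{\sigma_j,\sigma_k\}
 \ge\sum_{j,k}\min\{A_j,A_k\}
    +2\sum_\Gamma\theta_\Gamma\bar N(\tau_\Gamma)\,\eta(\Gamma).
\]
\end{claim}

\begin{proof}
For $x\ge0$, let $y_j(x)$ equal $1+\eta_j/\tau_j$ if $x<\tau_j$, equal $1$ if
$\tau_j\le x<A_j$, and equal $0$ otherwise. Then
$\int_0^\infty y_j=\sigma_j$, and hence
\[
 \min\{\sigma_j,\sigma_k\}\ge\int_0^\infty\min\{y_j(x),y_k(x)\}\,dx.
\]
For $x<\tau_j$ we have $y_j(x)=q+w$, with $q=t_j/\tau_j$ and
$w=\min\{p_j/\tau_j,1\}$. Lemma~\ref{lem:cert}(ii) gives
$\rho\,\zeta(y_j(x))-1\ge\theta(q)\eta_j/\tau_j$. With $q=0$ and $w=1$, it also
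gives $\rho\,\zeta(1)\ge1$.

Apply Lemma~\ref{lem:cert}(iii) to the $N(x)$ jobs with $A_j>x$:
\[
 \rho\sum_{j,k}\min\{y_j(x),y_k(x)\}
 \ge N(x)^2+2N(x)\sum_{\Gamma:\,\tau_\Gamma>x}
      \frac{\theta_\Gamma\,\eta(\Gamma)}{\tau_\Gamma}.
\]
Now integrate, using $\int_0^\infty N^2=\sum_{j,k}\min\{A_j,A_k\}$ and
$\int_0^\tau N=\tau\bar N(\tau)$.
\end{proof}

The two claims and~\eqref{eq:opt} yield
\begin{equation}\label{eq:master}
 \EE\ALG\le\rho\cdot\OPT+\sum_\Gamma\kappa_\Gamma\,\eta(\Gamma),
 \qquad\kappa_\Gamma=M_\Gamma-\theta_\Gamma\bar N(\tau_\Gamma).
\end{equation}
The error vanishes if each index solves $\eta(\Gamma)=0$, which is the equation
of the Gittins index. It remains to solve this equation approximately from a
sample.

\subsection{Learning the indices}

\begin{algorithm}\label{alg:rand}
Set $\varepsilon=\nu^{-1/4}$.
\begin{enumerate}[leftmargin=*]
\item Round each positive test time up to an integer power of $1+\varepsilon$.
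Jobs with the same positive rounded test time form a \emph{class}. Jobs with
test time zero form one group of index zero.
\item Put each job of each class $J$ into its sample $S_J$ independently with
probability $\varepsilon$.
\item If $J$ has test time $t$, the group $S_J$ gets index $t$. The group
$J\setminus S_J$ gets as its index the largest $\tau\in[t,16t]$ with
\[
 \phi_J(\tau):=\sum_{j\in S_J}\bigl(t-(\tau-p_j)^+\bigr)\ge0.
\]
\item Run the index schedule, preferring sample groups in ties between groups.
\end{enumerate}
\end{algorithm}

The index in step~3 exists because $\phi_J(t)\ge0$. The algorithm is online,
since all tests of $S_J$ precede those of $J\setminus S_J$, whatever that index
turns out to be.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:rand}]
Rounding can only increase the algorithm's cost, and it multiplies $T$ and
$\OPT$ by at most $1+\varepsilon$. So we analyze the rounded instance.
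Condition on the samples and apply~\eqref{eq:master}.

Put $\bar n(t)=\frac1t\sum_k\min\{\sigma_k,t\}$. The function $\bar N$ is
nonincreasing, $A_k\le16\sigma_k$, and $\theta\le2$. Every group with test time
$t$ therefore satisfies the deterministic bound
$|\kappa_\Gamma|\le32\,\bar n(t)$.

A sampled job has $0\le\eta_j\le t_j$. So the expected contribution of all
sample groups to~\eqref{eq:master} is at most
\[
 32\varepsilon\sum_{j,k}\min\{\sigma_k,t_j\}\le64\varepsilon\OPT.
\]

Next take $\Gamma=J\setminus S_J$, with test time $t$ and index $\tau$. Put
\[
 X_J(x)=\sum_{j\in J:\,p_j\le x}\Bigl(1-\frac{\one_{j\in S_J}}\varepsilon\Bigr).
\]
Since $(\tau-p)^+=\int_0^\tau\one_{p\le x}\,dx$, we have
\begin{equation}\label{eq:split}
 \eta(\Gamma)=\Bigl(\frac1\varepsilon-1\Bigr)\phi_J(\tau)
              +tX_J(\infty)-\int_0^\tau X_J(x)\,dx.
\end{equation}
If $\tau<16t$, then $\phi_J(\tau)=0$. If $\tau=16t$, then $\phi_J(\tau)\ge0$,
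and $\kappa_\Gamma\le0$ by Lemma~\ref{lem:cert}(iv). In both cases
$\kappa_\Gamma\phi_J(\tau)\le0$.

Each $X_J(x)$ has mean zero and variance at most $|J|/\varepsilon$. As
$\tau\le16t$, the last two terms of~\eqref{eq:split} have total expected
absolute value at most $17t\sqrt{|J|/\varepsilon}$. By Cauchy--Schwarz, the
expected contribution of all these groups is at most
\begin{equation}\label{eq:cs}
 \frac{544}{\sqrt\varepsilon}\sum_Jt_J\sqrt{|J|}\,\bar n(t_J)
 \le\frac{544\sqrt T}{\sqrt\varepsilon}
    \Bigl(\sum_Jt_J\,\bar n(t_J)^2\Bigr)^{1/2}.
\end{equation}

Finally, $\bar n(t)$ is the average of $\#\{k:\sigma_k>x\}$ over $x\in[0,t]$.
Hardy's inequality
$\int_0^\infty(\frac1t\int_0^tF)^2\,dt\le4\int_0^\infty F^2$ therefore gives
$\int_0^\infty\bar n^2\le8\OPT$. The intervals $(t_J/(1+\varepsilon),t_J]$ are
disjoint and $\bar n$ is nonincreasing, so
$\sum_Jt_J\bar n(t_J)^2\le16\OPT/\varepsilon$. Undoing the rounding, we obtain
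\[
 \EE\ALG\le\bigl(\rho+O(\varepsilon)\bigr)\OPT
          +O\bigl(\varepsilon^{-1}\sqrt{T\cdot\OPT}\bigr).
\]
Substitute $T\le\OPT/\nu$ and $\varepsilon=\nu^{-1/4}$.
\end{proof}

\section{Optional tests}\label{sec:opt}

Now job $j$ also has a known upper limit $u_j\ge p_j$, and it may be run
\emph{raw}, without a test, in time $u_j$. Formula~\eqref{eq:opt} holds with
the size $\sigma_j=\min\{u_j,t_j+p_j\}$. A job with $u_j\le t_j$ should always
be run raw, so we replace it by a job with test time zero and processing time
$u_j$. We define $T$ and $\nu$ after this replacement and again assume $T>0$.
Then $\sigma_j\ge\max\{t_j,p_j\}$ and $\OPT\ge\nu T$.

Let $\beta=0.3781\ldots$ be the real root of $16\beta^3+3\beta=2$, and put
$\rho'=1/(2\beta-\beta^2)=1.6303\ldots$.

\begin{theorem}[Randomized optional testing]\label{thm:opt}
Some randomized algorithm satisfies $\EE\ALG\le(\rho'+O(\nu^{-1/5}))\OPT$ on
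every instance. Conversely, for every randomized algorithm and every $n$, some
$n$-job instance with $\nu=\Omega(n)$ has $\EE\ALG\ge(\rho'-O(1/n))\OPT$.
\end{theorem}

\begin{proof}
We follow Section~\ref{sec:rand} and list all changes.

\emph{The distribution.} Let $Q$ have density $2\beta^2/q^4$ on
$[\beta,\frac12]$. It integrates to one by the choice of $\beta$. Define $P$ as
before and put $Y=\min\{Q+P,1\}$. Then $\zeta(y)=2\beta$ for $y\ge1$, and
direct integration gives
\[
\begin{array}{c|ccc}
 &0\le q\le\beta&\beta\le q\le\frac12&\frac12\le q\le1\\ \hline
 \zeta(q)&q&2\beta-\beta^2/q&2\beta-4\beta^2(1-q)\\
 G(q)-1/\rho'&(q-\beta)^2&0&\beta^2(2q-1)^2
\end{array}
\]
So Claim~\ref{clm:G} and parts (i)--(iii) of Lemma~\ref{lem:cert} hold with
$\rho'$ in place of $\rho$. Part~(iv) holds because
$2\beta-\frac1{16}\ge2\beta-\beta^2$.

\emph{The lower bound.} Draw $(t_j,p_j)$ from the law of $(Q,P)$ and set
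$u_j=1$. A raw execution has length one and completes a job with probability
one, so the expected online cost is again at least $n(n+1)/2$. The sizes have
the law of $Y$, so the expected optimum is at most $n+n(n-1)/(2\rho')$.

\emph{The algorithm.} Take $\varepsilon=\nu^{-1/5}$, and round the positive
$u_j$ up to powers of $1+\varepsilon$ as well. A class now consists of the jobs
with the same test time $t>0$ and the same \emph{cap} $\min\{u_j,16t\}$. Each
test time has $O(1/\varepsilon)$ classes. In step~3, restrict $\tau$ to lie
between $t$ and the cap. If $\tau$ equals the cap and is less than $16t$, then
$\tau=u_j$ throughout the class. In that case run the jobs of $J\setminus S_J$
raw, with key $\tau$.

\emph{The upper bound.} Keep $A_j=\max\{\tau_j,p_j\}\le u_j$ and
$\eta_j=t_j-(\tau_j-p_j)^+$. In the schedule, a raw job acts like a job with
test time $\tau_j$ and processing time zero, whose own $\eta$-value would be
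zero. The work spent on any job is at most $\sigma_j+16t_j$. So
Claim~\ref{clm:cost} holds with an extra term $8T$, and with $M_\Gamma=0$ for
raw groups.

In Claim~\ref{clm:slice}, replace $y_j(x)$ by $\min\{y_j(x),1\}$. This does not
change $\zeta(y_j(x))$. The new integral is at most
$\min\{A_j,t_j+p_j\}\le\sigma_j$, so that claim holds too. We
obtain~\eqref{eq:master} with $\rho'$ and an extra term $8T$.

For raw groups $\kappa_\Gamma\le0$, so $\kappa_\Gamma\phi_J(\tau)\le0$ remains
true in every case. The bounds $A_k\le16\sigma_k$ and $\theta\le2$ are
unchanged. The sum under the square root in~\eqref{eq:cs} grows by a factor
$O(1/\varepsilon)$, because several classes share a test time. Hence
\[
 \EE\ALG\le\bigl(\rho'+O(\varepsilon)\bigr)\OPT
          +O\bigl(\varepsilon^{-3/2}\sqrt{T\cdot\OPT}+T\bigr).
\]
Substituting $T\le\OPT/\nu$ and $\varepsilon=\nu^{-1/5}$ finishes the proof.
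\end{proof}

\end{document}
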